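\documentclass[11pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}

\title[Blow-Nash classification of simple singularities]{A short proof of the blow-Nash classification of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 14P20, 14P25, 32S15.}
\keywords{Blow-Nash equivalence - Simple singularities - Euler characteristic}

\begin{document}

\begin{abstract} Fichou proved that a Nash function germ is blow-Nash equivalent to a simple germ if and only if it is analytically equivalent to it. We give a short proof of this theorem. Once the signature of the Hessian is known, Euler characteristics of spaces of arcs suffice, and a single formula for weighted homogeneous polynomials gives all the values that are needed.
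\end{abstract}

\maketitle

Blow-Nash equivalence is a semi-algebraic version of Kuo's blow-analytic equivalence of real function germs \cite{Kuo,F05}. In general it is much coarser than analytic equivalence. Fichou \cite{F08} showed that the two relations nevertheless agree on Arnold's simple germs, and that the blow-Nash class of a simple germ contains only simple germs.

His proof starts from the invariance of the real zeta functions \cite{F05}. He computes virtual Poincar\'e polynomials of spaces of arcs by solving their equations recursively, for quadratic forms and then for the families $A$, $D$ and $E$ in turn. The answers depend on the signature of the quadratic part, and comparing them takes further case distinctions. To exclude nonsimple germs, he also uses the invariance of isolatedness of a singularity and Arnold's list of nonsimple germs of corank two with nonzero $3$-jet.

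We prove both statements at once (Theorem \ref{main}), starting from the same invariance theorem. We consider the arcs along which the germ equals $ct^n+\cdots$ with $c\geq 0$. For a weighted homogeneous polynomial with an isolated critical point, those arcs that have weighted order less than $n$ form a union of closed half-lines, so their Euler characteristic is zero. The other arcs are subject to one inequality and to no further equation. There is thus no system to solve, and the quadratic part contributes only a sign. The resulting formula (Proposition \ref{formula}) also covers the nonsimple germs that must be excluded, isolated or not, since their relevant jets are jets of such polynomials.

The integers we use are the coefficients of the modified zeta functions of Koike and Parusi\'nski \cite[\S 2]{KP}. The idea of discarding closed half-lines comes from their proof of a Thom-Sebastiani formula, which also implies our Corollary \ref{susp}. The closest antecedent of Proposition \ref{formula} is Campesato's computation \cite[\S 4]{C}, which follows work of Fichou and Fukui \cite{FF}. He obtains a motivic formula of the same shape from the Newton polyhedron, for nondegenerate weighted homogeneous polynomials containing a pure power of each variable. That last hypothesis fails for the normal forms of $D_k$ and $E_7$, and the direct argument given here does not need it. For related computations over the complex numbers, see \cite{BBV,LH}.

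Section \ref{bn} recalls the invariants. Section \ref{qua} recovers the signature of the Hessian, and section \ref{wh} proves the formula. We evaluate it in section \ref{ADE} and deduce the theorem in section \ref{class}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blow-Nash equivalence}\label{bn}

A map is Nash if it is real analytic and semi-algebraic. Two germs are analytically equivalent if they differ by a real analytic change of coordinates in the source. We use the same notion of blow-Nash equivalence as \cite{F08}.

\begin{defi}\label{def} A Nash modification for a Nash germ $f:(\R^d,0)\to(\R,0)$ is a proper surjective Nash map $\pi:(M,\pi^{-1}(0))\to(\R^d,0)$ which is an isomorphism above $\{f\neq0\}$, whose complexification is an isomorphism off a thin set, and for which $f\circ\pi$ and the Jacobian determinant of $\pi$ are simultaneously normal crossings.

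Nash germs $f$ and $g$ are blow-Nash equivalent when $f=g\circ h$ for a homeomorphism germ $h$ that lifts to a Nash isomorphism between Nash modifications for $f$ and for $g$, this isomorphism identifying their critical loci as Nash spaces.
\end{defi}

We measure sets in two ways. The Euler characteristic with compact supports $\chi$ is defined on semi-algebraic sets. It is additive, invariant under semi-algebraic bijections, and satisfies $\chi(\R^k)=(-1)^k$. In particular a closed half-line has $\chi=0$. We also use the \emph{Fubini property}: if all the fibres of a semi-algebraic map $Y\to Y'$ have Euler characteristic $k$, then $\chi(Y)=k\chi(Y')$. See \cite[Ch.~4, \S 2]{vdD}.

The virtual Poincar\'e polynomial $\beta(Y)\in\Z[u]$ is defined on Zariski constructible real sets \cite{MP,F05}. It is additive, multiplicative and invariant under algebraic isomorphisms. It equals $\sum_i \dim H_i(Y,\Z/2)u^i$ when $Y$ is a compact nonsingular algebraic set. Moreover $\beta(\R)=u$, and the value of $\beta(Y)$ at $u=-1$ is $\chi(Y)$.

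Let $\cL_n\simeq\R^{nd}$ be the space of polynomial arcs $\gamma=(\gamma_1,\ldots,\gamma_d)$ of degree at most $n$ with $\gamma(0)=0$. For an analytic germ $f:(\R^d,0)\to(\R,0)$ and $c\in\R$, put
$$\cX_n^c(f)=\{\gamma\in\cL_n: f(\gamma(t))\equiv ct^n \bmod t^{n+1}\},\qquad \cX_n(f)=\bigcup_{c\neq0}\cX_n^c(f).$$
The invariance of the zeta functions is the following statement about their coefficients.

\begin{thm}[\cite{F05}]\label{inv} For a Nash germ $f$ and $n\geq1$, the polynomials $\beta(\cX_n(f))$, $\beta(\cX_n^{1}(f))$ and $\beta(\cX_n^{-1}(f))$ are blow-Nash invariants.
\end{thm}

Following \cite{KP}, we set
$$\cC_n^{\pm}(f)=\bigcup_{\pm c\geq0}\cX_n^c(f),\qquad e_n^{\pm}(f)=(-1)^{nd}\chi(\cC_n^{\pm}(f)).$$
The integers $e_n^\pm(f)$ depend only on the $n$-jet of $f$. They are analytic invariants, because an analytic change of coordinates induces a polynomial automorphism of $\cL_n$.

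\begin{cor}\label{einv} The Laurent polynomials
$$b_n^{\pm}(f)=u^{-nd}\bigl(\beta(\cX_n^0(f))-\beta(\cX_n^{\pm1}(f))\bigr)$$
are blow-Nash invariants. Their values at $u=-1$ are the integers $e_n^\pm(f)$.
\end{cor}

\begin{proof} We have $\cX_n^0\sqcup\cX_n=\cX_{n-1}^0\times\R^d$, where $\cX_0^0$ is a point. So $\beta(\cX_n^0)$ is invariant by induction on $n$. The map $(\gamma,\lambda)\mapsto\gamma(\lambda t)$ is a semi-algebraic bijection from $\cX_n^{\pm1}\times(0,\infty)$ to $\cC_n^\pm\setminus\cX_n^0$. Hence $\chi(\cC_n^\pm)=\chi(\cX_n^0)-\chi(\cX_n^{\pm1})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadratic case}\label{qua}

Write $Q_{p,q}(z)=z_1^2+\cdots+z_p^2-z_{p+1}^2-\cdots-z_{p+q}^2$. A germ $f$ is singular if $df(0)=0$. Its $2$-jet is then linearly equivalent to a unique $Q_{p,q}$, and we call $(p,q)$ its signature and $d-p-q$ its corank.

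The next result is due to Fichou \cite{F06,F07}. We include a proof, which splits off hyperbolic planes as in \cite{F08}. It is our only computation with $\beta$.

\begin{prop}\label{sign} A Nash germ that is blow-Nash equivalent to a singular germ is singular and has the same signature.
\end{prop}

\begin{proof} We have $b_1^+(f)=1$ if $f$ is singular, and $b_1^+(f)=0$ otherwise. If $f$ is singular of signature $(p,q)$, then $\cX_2^c(f)\simeq\{Q_{p,q}=c\}\times\R^{2d-p-q}$. Therefore $b_2^+(f)=B_{p,q}$ and $b_2^-(f)=B_{q,p}$, where
$$B_{p,q}=u^{-p-q}\bigl(\beta\{Q_{p,q}=0\}-\beta\{Q_{p,q}=1\}\bigr).$$
Clearly $B_{0,q}=u^{-q}$. For $p\geq1$ we get $B_{p,0}=-u^{-1}$ from $\beta(S^{p-1})=1+u^{p-1}$.

The form $Q_{p+1,q+1}$ is linearly equivalent to $vv'+Q_{p,q}(z)$. In its level set of value $c$, the part $v\neq0$ is isomorphic to $\R^*\times\R^{p+q}$ for every $c$, and the part $v=0$ is $\R\times\{Q_{p,q}=c\}$. Thus $B_{p+1,q+1}=u^{-1}B_{p,q}$, and
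$$B_{p,q}=u^{-q}\ \text{ if } p\leq q,\qquad B_{p,q}=-u^{-q-1}\ \text{ if } p>q.$$
So $b_2^+(f)$ determines $q$, and $b_2^-(f)$ determines $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted homogeneous case}\label{wh}

We call a real polynomial $P$ a \emph{model} with rational weights $w_1,\ldots,w_d\in(0,1)$ if it has no critical point in $\R^d\setminus\{0\}$ and
$$P(t^{w_1}x_1,\ldots,t^{w_d}x_d)=tP(x)\qquad\text{for } t>0.$$
For $n\geq 1$ put
$$s_n=\sum_{i=1}^d\lfloor nw_i\rfloor,\qquad V_n=\{x\in\R^d: x_i=0\text{ whenever } nw_i\notin\Z\}.$$

\begin{prop}\label{formula} If $P$ is a model, then
$$e_n^{\pm}(P)=(-1)^{s_n}\,\chi\{x\in V_n:\pm P(x)\geq0\}.$$
\end{prop}

\begin{proof} Replacing $P$ by $-P$ exchanges the two signs, so we treat $e_n^+$. The weighted order of $\gamma\in\cL_n$ is $\nu(\gamma)=\min_i(\ord\gamma_i)/w_i$, with $\nu(0)=\infty$. Given a real number $r$ with $0<r\leq\nu(\gamma)$, write $\gamma_i(t)=t^{rw_i}a_i(t)$ for $t>0$. By homogeneity,
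\begin{equation}\label{hom}
P(\gamma(t))=t^rP(a(t)),\qquad \partial_jP(\gamma(t))=t^{r(1-w_j)}\partial_jP(a(t)).
\end{equation}
As $t\to0^+$, the point $a(t)$ has a limit $a(0)$. Its $i$-th coordinate is the coefficient of $t^{rw_i}$ in $\gamma_i$, understood as $0$ if $rw_i\notin\Z$. We have $a(0)\neq0$ exactly when $r=\nu(\gamma)$.

\emph{Arcs with $\nu(\gamma)\geq n$.} Take $r=n$. Such an arc is specified by the point $a(0)\in V_n$ and by $nd-s_n$ free coefficients, those of $t^l$ in $\gamma_i$ for $nw_i<l\leq n$. By \eqref{hom}, it belongs to $\cC_n^+(P)$ if and only if $P(a(0))\geq0$. These arcs therefore contribute
$$(-1)^{nd-s_n}\chi\{x\in V_n:P(x)\geq0\}$$
to $\chi(\cC_n^+(P))$. It remains to show that the others contribute $0$.

\emph{Arcs with $\nu(\gamma)<n$.} Take $r=\nu(\gamma)$. Since $a(0)\neq0$, there is a smallest index $j$ with $\partial_jP(a(0))\neq0$. The values of $(r,j)$ divide these arcs into finitely many nonempty semi-algebraic sets. Let $S$ be one of them.

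For $\gamma\in S$, the polynomial $\partial_jP(\gamma(t))$ has order exactly $r(1-w_j)$ by \eqref{hom}. Hence
$$k=n-r(1-w_j)=rw_j+(n-r)$$
is an integer, and $rw_j<k\leq n$. For $\lambda\in\R$, let $\gamma^\lambda\in\cL_n$ be obtained by adding $\lambda t^k$ to $\gamma_j$. This adds $\lambda t^{n-r}$ to $a_j(t)$. It changes neither $\nu(\gamma)$ nor $a(0)$, so $\gamma^\lambda\in S$. By \eqref{hom} and the mean value theorem,
$$P(\gamma^\lambda(t))=P(\gamma(t))+\lambda\,\partial_jP(a(0))\,t^n+o(t^n).$$
In the polynomial $P(\gamma^\lambda(t))$, the coefficients below degree $n$ are thus independent of $\lambda$, and the coefficient of $t^n$ is a nonconstant affine function of $\lambda$. So the line $\{\gamma^\lambda:\lambda\in\R\}$ meets $\cC_n^+(P)$ in a closed half-line or not at all. The Fubini property, applied to the projection along these parallel lines, gives $\chi(S\cap\cC_n^+(P))=0$.
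\end{proof}

\begin{cor}\label{susp} There are signs $\eta_n^{\pm}\in\{1,-1\}$, depending only on $n,p,q$, such that every model $P$ satisfies
$$e_n^\pm\bigl(P(x)+Q_{p,q}(z)\bigr)=\eta_n^\pm\, e_n^\pm(P).$$
\end{cor}

\begin{proof} The polynomial $P+Q_{p,q}$ is a model, the new variables having weight $1/2$. They add $(p+q)\lfloor n/2\rfloor$ to $s_n$. If $n$ is odd they vanish on $V_n$, and we are done. If $n$ is even we remove them one at a time, using the identities
$$\chi\{F(x)+z^2\geq0\}=-\chi\{F(x)\geq0\},\qquad \chi\{F(x)-z^2\geq0\}=\chi\{F(x)\geq0\},$$
valid for any polynomial $F$ and one extra variable $z$. Both follow by projecting to $x$. In the first, the fibre is $\R$ where $F\geq0$ and a pair of closed half-lines elsewhere. In the second, it is a compact interval or a point where $F\geq0$ and is empty elsewhere.
\end{proof}

For a singular germ $f$ of signature $(p,q)$, we remove these signs by setting
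$$I_n(f)=\bigl(\eta_n^+e_n^+(f),\ \eta_n^-e_n^-(f)\bigr)\in\Z^2.$$
A pair $(k,k)$ will be written simply as $k$. The pair $I_n$ is an analytic invariant. It is a blow-Nash invariant of Nash germs by Corollary \ref{einv} and Proposition \ref{sign}. If a germ $\varphi(x)$ of order at least $3$ has the same $n$-jet as a model $P$, then
\begin{equation}\label{I}
I_n(\varphi+Q_{p,q})=(-1)^{s_n}\bigl(\chi(V_n\cap\{P\geq0\}),\ \chi(V_n\cap\{P\leq0\})\bigr),
\end{equation}
where $s_n$ and $V_n$ are those of $P$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariants of ADE-singularities}\label{ADE}

\subsection{Normal forms}

We use three classical facts about real analytic germs; see \cite[Part II]{AGV}, and also \cite{MS} for the real normal forms.

\begin{enumerate}
\item[(a)] A singular germ of signature $(p,q)$ is analytically equivalent to $\varphi+Q_{p,q}(z)$, where $\varphi$ is a germ of order at least $3$ in the $d-p-q$ remaining variables.
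\item[(b)] A germ of positive corank is simple if and only if $\varphi$ can be chosen in the following list of models, where $m\geq3$ and $\epsilon=\pm1$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{type}&\varphi&\text{weights}\\ \hline
A_{m-1}^\epsilon&\epsilon x^m&\frac1m\\
D_{m+1}^\epsilon&xy^2+\epsilon x^m&(\frac1m,\frac{m-1}{2m})\\
E_6^\epsilon&x^3+\epsilon y^4&(\frac13,\frac14)\\
E_7&x^3+xy^3&(\frac13,\frac29)\\
E_8&x^3+y^5&(\frac13,\frac15)
\end{array}$$
\item[(c)] The analytic class of a polynomial in this list is unchanged by adding a convergent series whose monomials all have weighted degree greater than $1$.
\end{enumerate}

For nonsimple germs we need only the first steps of Arnold's classification, whose proof we recall. The symbol $O(m)$ stands for a germ of order at least $m$.

\begin{lemma}\label{forms} Let $\varphi$ be an analytic germ of order at least $3$ in one or two variables. Up to analytic equivalence, $\varphi$ is in the list {\rm(b)} or has one of the following types:
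\begin{itemize}
\item $A_\infty$: there is one variable and $\varphi=0$;
\item $D_\infty$: for every $m$, $\varphi$ is equivalent to a germ $xy^2+O(m)$;
\item $J$: $\varphi=x^3+axy^4+O(6)$ for some $a\in\R$;
\item $X$: there are two variables and $\varphi=O(4)$.
\end{itemize}
\end{lemma}

\begin{proof} The case of one variable is immediate. In two variables, a linear change makes the cubic part equal to $0$, $xy^2\pm x^3$, $xy^2$ or $x^3$. The first case is $X$, and the second is $D_4^\pm$ by (c).

Suppose $\varphi=xy^2+O(m)$ with $m\geq4$. Write its part of degree $m$ as $ax^m+2xyF+y^2G$, where $F,G$ are forms of degree $m-2$. The substitution $(x,y)\mapsto(x-G,y-F)$ gives $xy^2+ax^m+O(m+1)$. If $a\neq0$, rescaling and (c) give $D_{m+1}^\epsilon$. If $a=0$, we repeat the step with $m+1$. If this never stops, the type is $D_\infty$.

Suppose $\varphi=x^3+O(4)$. Two substitutions $x\mapsto x-F$, with $F$ a form of degree $2$ and then $3$, remove the multiples of $x^2$ in degrees $4$ and $5$. This leaves
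$$x^3+a_1y^4+a_2xy^3+a_3y^5+axy^4+O(6).$$
According as the first nonzero $a_i$ is $a_1$, $a_2$ or $a_3$, rescaling $y$ and (c) give $E_6^\epsilon$, $E_7$ or $E_8$. If all three vanish, the type is $J$.
\end{proof}

We give $\varphi+Q_{p,q}$ the same type as $\varphi$.

\subsection{The series $A$ and $D$}

In almost every application of \eqref{I}, the space $V_n$ is a point or a coordinate axis. The formula then reads
\begin{equation}\label{easy}
(-1)^{s_n}I_n=\begin{cases}
1&\text{if } V_n=\{0\},\\
0&\text{if $V_n$ is an axis and $P|_{V_n}=\epsilon x_i^m$ with $m$ odd},\\
(-\epsilon,\epsilon)&\text{if $V_n$ is an axis and $P|_{V_n}=\epsilon x_i^m$ with $m$ even}.
\end{cases}
\end{equation}

\begin{lemma}\label{series} Put $\sigma_n=(-1)^{\lfloor(n-1)/2\rfloor}$.
\begin{enumerate}
\item For type $A_{m-1}^\epsilon$ we have $I_n=1$ when $n<m$. Moreover $I_m=(\epsilon,-\epsilon)$ if $m$ is even, and $I_m=0$ if $m$ is odd.
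\item For type $D_{m+1}^\epsilon$ we have $\sigma_nI_n=1$ when $n<m$. Moreover $\sigma_mI_m=(\epsilon,-\epsilon)$ if $m$ is even, and $\sigma_mI_m=1-\epsilon$ if $m$ is odd.
\item For all $n$, we have $I_n=1$ for type $A_\infty$ and $\sigma_nI_n=1$ for type $D_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) If $n<m$ then $s_n=0$ and $V_n=\{0\}$, while $s_m=1$ and $V_m=\R$. Apply \eqref{easy}.

(2) If $n<m$ then $0<nw_1<1$ and $\frac{n-1}2<nw_2<\frac n2$. So $V_n=\{0\}$ and $(-1)^{s_n}=\sigma_n$. Next, $(mw_1,mw_2)=(1,\frac{m-1}2)$, so $(-1)^{s_m}=-\sigma_m$. If $m$ is even, $V_m$ is the $x$-axis and \eqref{easy} applies.

If $m$ is odd, then $V_m=\R^2$ and $P=x(y^2+\epsilon x^{m-1})$. For $\epsilon=1$, the sets $\{\pm P\geq0\}$ are closed half-planes, with $\chi=0$. For $\epsilon=-1$, the curves $x=0$ and $y=\pm x^{(m-1)/2}$ cut the plane into six open sectors on which the sign of $P$ alternates. Each set $\{\pm P\geq0\}$ consists of the origin, six open half-branches and three sectors, so $\chi=1-6+3=-2$.

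(3) In suitable coordinates, the $n$-jet is that of $A_{m-1}^+$ or $D_{m+1}^+$ with $m$ large.
\end{proof}

\subsection{Germs of corank two}

\begin{lemma}\label{table} In corank two, the invariants $I_3,I_4,I_5$ take the following values. The blank entries are not needed.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
\text{\rm type}&I_3&I_4&I_5\\ \hline
X&1&&\\
D_k^\epsilon\ (k\geq5),\ D_\infty&-1&&\\
D_4^-&-2&&\\
D_4^+&0&1&\\
E_6^\epsilon&0&(-\epsilon,\epsilon)&\\
E_7&0&-1&1\\
E_8&0&-1&0\\
J&0&-1&-1
\end{array}$$
\end{lemma}

\begin{proof} For type $X$, the $3$-jet of $\varphi$ is that of the model $x^4+y^4$, with weights $(\frac14,\frac14)$. For type $J$, the $5$-jet is that of $x^3+axy^4+by^6$. This is a model with weights $(\frac13,\frac16)$ as soon as $b$ is chosen with $4a^3+27b^2\neq0$. So \eqref{I} applies to these two rows as well.

The values of $I_3$ for the types $D$ are given by Lemma \ref{series}. All the others come from \eqref{easy}, as follows.

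For $n=3$: type $X$ has $V_3=\{0\}$ and $s_3=0$. In the last four rows, $V_3$ is the $x$-axis, on which $P=x^3$.

For $n=4$: type $D_4^+$ has $V_4=\{0\}$ and $s_4=2$. For $E_6^\epsilon$ we have $s_4=2$, and $V_4$ is the $y$-axis, on which $P=\epsilon y^4$. In the last three rows, $V_4=\{0\}$ and $s_4=1$.

For $n=5$: type $E_7$ has $V_5=\{0\}$ and $s_5=2$. For $E_8$, the space $V_5$ is the $y$-axis, on which $P=y^5$. Type $J$ has $V_5=\{0\}$ and $s_5=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of simple singularities}\label{class}

The following statement contains both main theorems of \cite{F08}.

\begin{thm}[Fichou]\label{main} A Nash germ $g:(\R^d,0)\to(\R,0)$ is blow-Nash equivalent to a simple Nash germ $f:(\R^d,0)\to(\R,0)$ if and only if it is analytically equivalent to $f$. In that case $g$ is itself simple.
\end{thm}

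\begin{proof} Suppose that $f=g\circ h$ for an analytic isomorphism $h$. By Artin approximation \cite[\S 8.3]{BCR}, this Nash equation in $h$ has a Nash solution with the same $1$-jet. So we may take $h$ to be a Nash isomorphism. Resolution of singularities gives a Nash modification $\pi$ for $f$. Then $h\circ\pi$ is one for $g$, and $h$ lifts to the identity. Thus $f$ and $g$ are blow-Nash equivalent.

Conversely, suppose that $f$ and $g$ are blow-Nash equivalent. By Proposition \ref{sign}, $g$ is singular with the same signature $(p,q)$ as $f$. Moreover $I_n(f)=I_n(g)$ for all $n$. After analytic changes of coordinates, $f=\varphi+Q_{p,q}$ and $g=\psi+Q_{p,q}$ as in (a). The common corank is at most two, and there is nothing more to prove if it is zero. Otherwise we take $\varphi$ in the list (b) and $\psi$ as in Lemma \ref{forms}.

In corank one, $\varphi=\epsilon x^m$. By Lemma \ref{series}, $m$ is the first $n$ with $I_n\neq1$. So $\psi$ is not of type $A_\infty$, and $\psi=\epsilon'x^m$ with the same $m$. If $m$ is even, $I_m$ gives $\epsilon'=\epsilon$. If $m$ is odd, the sign is absorbed by $x\mapsto-x$.

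In corank two, any two rows of the table in Lemma \ref{table} differ in a column where both are filled, and $I_4$ separates $E_6^+$ from $E_6^-$. Hence $\psi=\varphi$, unless both germs belong to the second row. In that case $\varphi=xy^2+\epsilon x^m$. By Lemma \ref{series}, $m$ is the first $n$ with $\sigma_nI_n\neq1$, which excludes $D_\infty$, and $I_m$ determines $\epsilon$. So again $\psi=\varphi$.
\end{proof}

\begin{rmk} Apart from the signature, the second part of the proof uses only the integers $e_n^\pm$. Koike and Parusi\'nski \cite{KP} proved that these are invariants of blow-analytic equivalence, as defined in their paper. Consequently, if two singular analytic germs have the same signature and are blow-analytically equivalent, and one of them is simple, then they are analytically equivalent.
\end{rmk}

\end{document}
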